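\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\A{\mathcal{A}}
\newcommand\Int{\operatorname{Int}}
\newcommand\e{\epsilon}

\title{Order-Preserving Homogeneous Maps on Cones: The Nonlinear Krein--Rutman Conjecture and the Growth of Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We study the eigenvalue problem for continuous, homogeneous, order-preserving maps of a cone in a normed space. Mallet-Paret and Nussbaum conjectured that the cone spectral radius of such a map is an eigenvalue whenever it exceeds the cone essential spectral radius. We prove this conjecture. The cone need not be normal, solid or a lattice, and the gap between the two radii can be replaced by a weaker compactness condition which involves no rate. The proof uses no fixed point index. It rests on the monotonicity of a one-sided part metric and on limits of backward orbits. We also disprove a conjecture of Lemmens, Lins, Nussbaum and Wortel on the growth of orbits, by an example in the least possible dimension.

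\section{Introduction}

This paper deals with nonlinear eigenvalue problems of the form
\begin{equation}
\label{main-eq}
f(z)=rz,\qquad z\in C\setminus\{0\},
\end{equation}
where $C$ is a complete cone in a real normed space, and $f:C\to C$ is continuous, homogeneous of degree one and order-preserving. The order may come from $C$ or from a larger cone $D$ (see (H1) and (H2) in subsection 2.1). Positive linear operators are the simplest such maps. Nonlinear examples include the max-type operators $(fx)(s)=\max_{t\in J(s)}a(s,t)x(t)$ studied in \cite{MN02} and the next generation maps of two-sex population models \cite{JT}.

Put $V=\{x\in C\,|\,\|x\|\le 1\}$ and $\|f^n\|=\sup_{x\in V}\|f^n(x)\|$. The number
\begin{equation}
\label{radius-eq}
r(f)=\lim_{n\to\infty}\|f^n\|^{1/n}
\end{equation}
is the \emph{Bonsall cone spectral radius} of $f$. Its logarithm plays the role of a principal Lyapunov exponent. No eigenvalue exceeds $r(f)$, and the basic question is whether \eqref{main-eq} can be solved with $r=r(f)$.

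For compact maps, the theory goes back to Krein and Rutman \cite{KR} and Bonsall \cite{Bo}. Nussbaum \cite{Nu81} used the fixed point index to treat maps which contract a measure of noncompactness sufficiently. He deduced that, in the linear Krein--Rutman theorem, compactness can be replaced by the condition that the essential spectral radius is less than the spectral radius. Mallet-Paret and Nussbaum developed the nonlinear theory in \cite{MN02,MN10}. With $\alpha$ denoting the Kuratowski measure of noncompactness, their \emph{cone essential spectral radius} can be written as
\begin{equation}
\label{essential-eq}
r_{\rm e}(f)=\limsup_{n\to\infty}\alpha(f^n(V))^{1/n}.
\end{equation}
They conjectured that \emph{if $r_{\rm e}(f)<r(f)$, then the cone spectral radius is an eigenvalue of $f$} (see \cite[Conjecture 4.1]{MN10}).

The conclusion is known under additional hypotheses. These include lattice operations on the cone \cite{MN02}, the assumption that $f$ is a compact perturbation of a map which is linear on $C$ \cite{MN10}, and compactness of an iterate together with order boundedness and uniform continuity conditions, treated by Thieme with Hilbert's projective metric \cite{Th}. To our knowledge, the conjecture has been open even when $C=D$ is normal and $f^2$ is compact. The difficulty is that its hypothesis concerns only high iterates of $f$, so that index theory gives at best a periodic point of $f/r(f)$. For a linear map one can add the points of the periodic orbit, and in a lattice one can take their supremum. Neither device is available in general, and \cite{MN10} relates the problem to old conjectures of asymptotic fixed point theory.

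Our main purpose is to prove the conjecture. We obtain the following stronger statement.

\medskip
\noindent$\bullet$ {\it Assume (H1) and (H2), and let $r=r(f)>0$. If
\begin{equation}
\label{little-o-eq}
\liminf_{n\to\infty}r^{-n}\alpha(f^n(V))=0,
\end{equation}
then \eqref{main-eq} has a solution. In particular, this is the case if $r_{\rm e}(f)<r(f)$} (see Theorem \ref{main-thm1}).

\medskip
Condition \eqref{little-o-eq} can hold when $r_{\rm e}(f)=r(f)$, and it cannot be weakened to the boundedness of $r^{-n}\alpha(f^n(V))$ (see Section 7). Once existence is known, a standard argument gives the remaining part of the Krein--Rutman theorem.

\medskip
\noindent$\bullet$ {\it If, in addition, $f$ is eventually strongly order-preserving, then $z$ is unique up to a factor, and $r^{-n}f^n(x)$ converges to a positive multiple of $z$ for every $x\in C\setminus\{0\}$} (see Theorem \ref{main-thm2}).

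\medskip
Without strong monotonicity, the sequence $r^{-n}f^n(x)$ may be unbounded. Lemmens, Lins, Nussbaum and Wortel conjectured that, for order-preserving homogeneous self-maps of the interior of a finite dimensional cone, it cannot be unbounded and also have an accumulation point on the boundary (see \cite{LLNW}, after Theorem 1.2). They proved this for polyhedral cones, and hence in dimension two. We show that it fails in dimension three.

\medskip
\noindent$\bullet$ {\it There is an order-preserving homogeneous self-map of the interior of the three dimensional Lorentz cone, with spectral radius one, which has an orbit accumulating at every point of a half-line in the boundary} (see Theorem \ref{main-thm3}).

\medskip
The method has some resemblance to the work of Li, Liang and Shen \cite{LLS} on time almost periodic KPP equations. They use that the part metric between two positive solutions cannot increase, pass to entire solutions by taking limits of time translates, and then let $t\to-\infty$ (see \cite[Propositions 3.1, 3.2 and 4.1]{LLS}). The part metric itself is due to Thompson \cite{To}; see also \cite{KN}. Here we compare an orbit with its own time shift. The obstacle is that $x$ and $f(x)$ need not be comparable. We therefore construct an increasing sequence $(x_j)$ in which one half of the part metric between $f(x_j)$ and $r(f)x_{j+1}$ is controlled, and which has bounded majorants (Lemma \ref{chain-lm}). This control persists under iteration. In a suitable limit it produces a monotone backward orbit, whose limit at $-\infty$ is the eigenvector.

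Section 2 contains the definitions, the assumptions and the precise statements. Section 3 collects facts on the part metric and on backward orbits. Theorems \ref{main-thm1}, \ref{main-thm2} and \ref{main-thm3} are proved in Sections 4, 5 and 6. Section 7 discusses the compactness assumption and gives consequences for semiflows and for maps of KPP type.

\section{Definitions, Assumptions, and Main Results}

We first fix the setting and then formulate the three theorems.

\subsection{Definitions and assumptions}

Let $X$ be a real normed space. A \emph{cone} is a nonempty convex set $D\subset X$ such that $tD\subset D$ for $t\ge0$ and $D\cap(-D)=\{0\}$. Our standing assumptions are the following.

\medskip
\noindent{\bf (H1)} {\it $C\subset D$ are cones in $X$, $C$ is complete, and $D$ is closed. We write $x\le y$ if $y-x\in D$.}

\medskip
\noindent{\bf (H2)} {\it $f:C\to C$ is continuous, $f(tx)=tf(x)$ for $t\ge0$ and $x\in C$, and $f(x)\le f(y)$ whenever $x,y\in C$ and $x\le y$.}

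\medskip
By (H1), inequalities pass to norm limits, and the only $x\in C$ with $x\le0$ is $x=0$. Homogeneity and continuity at $0$ give $\|f\|<\infty$. Since $\|f^{m+n}\|\le\|f^m\|\,\|f^n\|$, the limit \eqref{radius-eq} exists and
\begin{equation}
\label{fekete-eq}
\|f^n\|\ge r(f)^n\quad\text{for all } n\ge1.
\end{equation}

\begin{definition}[Measure of noncompactness]
For a bounded set $S\subset X$, $\alpha(S)$ is the infimum of all $\delta>0$ such that $S$ is a finite union of sets of diameter at most $\delta$.
\end{definition}

\begin{definition}[Part metric]
For $x,y\in C$, let
$$
M(x/y)=\inf\{\beta\ge0\,|\,x\le\beta y\}\in[0,\infty].
$$
The {\rm part metric} between $x,y\in C\setminus\{0\}$ is $\rho(x,y)=\ln\max\{M(x/y),M(y/x)\}$. We refer to $\ln M(x/y)$ as the {\rm one-sided part metric}.
\end{definition}

Since $D$ is closed, $M(x/y)\le\beta<\infty$ is equivalent to $x\le\beta y$ for $\beta\ge0$. When $r=r(f)>0$, put
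$$
B_n=\big\{r^{-n}f^n(x)\,\big|\,x\in C,\ \|r^{-k}f^k(x)\|\le1\ \text{for}\ 0\le k\le n\big\}.
$$
The compactness assumption that we actually use is the following.

\medskip
\noindent{\bf (H3)} {\it $r(f)>0$, and every sequence $(w_n)$ with $w_n\in B_n$ has a convergent subsequence.}

\medskip
The last assumption is needed only in Theorem \ref{main-thm2}.

\medskip
\noindent{\bf (H4)} {\it If $x,y\in C$, $x\le y$ and $x\ne y$, then $f^n(y)-f^n(x)\in\Int D$ for some $n\ge1$.}

\medskip
None of these assumptions is affected when $f$ is multiplied by a positive constant.

\subsection{Main results}

The first theorem contains the conjecture of Mallet-Paret and Nussbaum.

\begin{theorem}[Existence of a principal eigenvector]
\label{main-thm1}
Assume (H1) and (H2), and let $r=r(f)$.
\begin{itemize}
\item[(1)] If $r_{\rm e}(f)<r$, or more generally if $r>0$ and \eqref{little-o-eq} holds, then (H3) holds.
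\item[(2)] If (H3) holds, then there is $z\in C\setminus\{0\}$ with $f(z)=rz$. Moreover,
\begin{equation}
\label{cw-eq}
r=\max_{x\in C}\,\limsup_{n\to\infty}\|f^n(x)\|^{1/n}
=\max\{\lambda\ge0\,|\,\lambda x\le f(x)\ \text{for some}\ x\in C\setminus\{0\}\}.
\end{equation}
\end{itemize}
\end{theorem}

The middle term of \eqref{cw-eq} is the other usual definition of the cone spectral radius. Thus the conjecture holds with either definition in its conclusion.

\begin{theorem}[Uniqueness and stability]
\label{main-thm2}
Assume (H1)--(H4), and let $r$ and $z$ be as in Theorem \ref{main-thm1}. Then $z\in\Int D$, and for every $x\in C\setminus\{0\}$ there is $c(x)>0$ such that
$$
\lim_{n\to\infty}\|r^{-n}f^n(x)-c(x)z\|=0.
$$
Every eigenvector of $f$ in $C$ is a positive multiple of $z$.
\end{theorem}

The third theorem disproves the conjecture of \cite{LLNW}. As in that paper, the map is defined on the interior of the cone, and the supremum defining $\|f^n\|$ is taken over $V\cap\Int C$.

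\begin{theorem}[Oscillating growth]
\label{main-thm3}
Let $C$ be the three dimensional Lorentz cone, ordered by itself. There are an order-preserving homogeneous map $f:\Int C\to\Int C$ without fixed points and a point $x\in\Int C$ such that $r(f)=1$ and the accumulation points of $(f^n(x))$ include a half-line contained in $\partial C$. In particular,
$$
\liminf_{n\to\infty}\|f^n(x)\|<\infty=\limsup_{n\to\infty}\|f^n(x)\|.
$$
\end{theorem}

\section{Preliminary}

This section provides two tools, the monotonicity of the one-sided part metric (subsection 3.1) and the compactness of bounded backward orbits (subsection 3.2). We assume (H1) and (H2).

\subsection{The one-sided part metric}

\begin{proposition}
\label{part-prop}
\begin{itemize}
\item[(1)] For $x,y\in C$, $t>0$ and $n\ge0$, we have $M(tf^n(x)/tf^n(y))\le M(x/y)$.
\item[(2)] If $x_n\to x$, $y_n\to y$ in $C$ and $M(x_n/y_n)\le\beta_n\to\beta<\infty$, then $M(x/y)\le\beta$.
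\item[(3)] If $z\in C\cap\Int D$, then $M(\cdot/z)$ is finite and continuous on $C$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By (H2), $x\le\beta y$ implies $tf^n(x)\le\beta tf^n(y)$.

(2) We have $\beta_ny_n-x_n\in D$ for large $n$, and $D$ is closed.

(3) Let the closed ball of radius $\delta>0$ about $z$ lie in $D$. Then $w\le\delta^{-1}\|w\|z$ for all $w\in X$. Hence $M(x/z)\le M(y/z)+\delta^{-1}\|x-y\|$ for $x,y\in C$, and $M(0/z)=0$.
\end{proof}

\begin{lemma}
\label{monotone-lm}
An increasing sequence $(x_j)$ contained in a compact set converges, and its limit is an upper bound of the sequence.
\end{lemma}

\begin{proof}
Every subsequential limit is an upper bound of the sequence. So any two such limits $a,a'$ satisfy $a\le a'\le a$, and therefore coincide.
\end{proof}

\subsection{Bounded backward orbits}

Here we also assume (H3) and $r(f)=1$. A \emph{backward orbit in $V$} is a sequence $(z_k)_{k\ge0}$ in $V$ with $f(z_{k+1})=z_k$ for all $k$. Thus $z_k$ is the state at time $-k$. Let $\A$ be the set of the first terms $z_0$ of all backward orbits in $V$. Every term of such an orbit belongs to $\A$.

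\begin{lemma}
\label{compact-lm}
Let $m_n\to\infty$, and let $y^n_k\in C$, $0\le k\le m_n$, satisfy $f(y^n_{k+1})=y^n_k$ for $k<m_n$. Suppose that $\limsup_{n\to\infty}\|y^n_k\|\le1$ for each $k$. Then there is a backward orbit $(z_k)$ in $V$ such that, along a subsequence, $y^n_k\to z_k$ for every $k$. In particular, $\A$ is compact.
\end{lemma}

\begin{proof}
Fix $k$. For any $N$ and all large $n$, the points $y^n_k,\dots,y^n_{k+N}$ have norm at most $2$, so that $\frac12y^n_k\in B_N$. From any given subsequence we can therefore select $n_1<n_2<\cdots$ with $\frac12y^{n_N}_k\in B_N$ for all $N$. By (H3), $(y^{n_N}_k)_N$ has a convergent subsequence. A diagonal argument gives one subsequence along which $y^n_k$ converges to some $z_k\in V$ for every $k$. By continuity, $f(z_{k+1})=z_k$. Applying this to a sequence of backward orbits in $V$, with $m_n=n$, shows that $\A$ is compact.
\end{proof}

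\section{Almost Monotone Backward Orbits and Proof of Theorem \ref{main-thm1}}

We assume (H1) and (H2) in this section. Its main step is the following proposition, which gives a nonzero backward orbit whose one-sided distance to its own shift is at most $\ln\lambda$.

\begin{proposition}
\label{backward-prop}
Assume (H3) and $r(f)=1$. For every $\lambda>1$ there are a backward orbit $(z_k)$ in $V$ and a point $a\in\A$ such that
$$
\|a\|=1,\qquad a\le z_0,\qquad M(z_k/z_{k+1})\le\lambda\quad\text{for all } k\ge0.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main-thm1}]
(1) If $r_{\rm e}(f)<r$, then $r>0$ and \eqref{little-o-eq} holds. So assume the latter conditions, and let $w_n\in B_n$. Since $B_{n+1}\subset B_n\subset r^{-n}f^n(V)$, all but finitely many $w_n$ lie in $r^{-N}f^N(V)$, for any given $N$. Hence
$$
\alpha(\{w_n\,|\,n\ge1\})\le\inf_{N\ge1}r^{-N}\alpha(f^N(V))=0.
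$$
The sequence is totally bounded, and $C$ is complete. This proves (H3).

(2) Replacing $f$ by $f/r$, we may assume that $r=1$. Let $(z^n_k)_k$ and $a^n$ be given by Proposition \ref{backward-prop} with $\lambda=1+1/n$. By Lemma \ref{compact-lm}, along a subsequence, $a^n\to a\in\A$ and $z^n_k\to z_k$ for every $k$, where $(z_k)$ is a backward orbit in $V$. Then $\|a\|=1$ and, by Proposition \ref{part-prop}(2),
$$
a\le z_0\le z_1\le z_2\le\cdots.
$$
All $z_k$ lie in the compact set $\A$. By Lemma \ref{monotone-lm}, $z_k\to z$ for some $z\in\A$ with $a\le z$. Since $a\in C\setminus\{0\}$, we have $z\ne0$. Letting $k\to\infty$ in $f(z_{k+1})=z_k$ gives $f(z)=z$.

The choice $x=z$ gives the value $1$ in both expressions of \eqref{cw-eq}. No $x$ gives a larger value in the first one, because $\|f^n(x)\|\le\|f^n\|\,\|x\|$. If $\lambda x\le f(x)$ with $\lambda>1$ and $x\in C$, then $x\le\lambda^{-n}f^n(x)\to0$, and so $x=0$. This proves \eqref{cw-eq}.
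\end{proof}

The proof of Proposition \ref{backward-prop} requires a lemma on the iteration $x\mapsto b+\lambda^{-1}f(x)$. Perturbations of this kind are classical in Krein--Rutman theory. For linear $f$, the iteration produces the Neumann series. For nonlinear $f$, bounds on the powers $f^n$ say nothing directly about it, since $b$ is added between successive applications of $f$. We control it by intersections of order intervals along an orbit, in the way that intersections of balls are used for nonexpansive maps (compare \cite{Nu88}).

\begin{lemma}
\label{chain-lm}
Assume $r(f)=1$ and let $\lambda>1$. There are an integer $p\ge1$ and a constant $K\ge1$ with the following property. For $v\in V$, define
\begin{equation}
\label{chain-eq}
x_0=f^p(v),\qquad x_{j+1}=x_0+\lambda^{-1}f(x_j).
\end{equation}
Then, for all $j\ge0$,
\begin{itemize}
\item[(i)] $M(x_j/x_{j+1})\le1$ and $M(f(x_j)/x_{j+1})\le\lambda$;
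\item[(ii)] $\|x_j\|\le K^{j+1}$;
\item[(iii)] there is $u_j\in C$ with $x_j\le u_j$ and $\|u_j\|\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\mu\in(1,\lambda)$, and put $g=f/\mu$ and $\theta=\mu/\lambda\in(0,1)$. Since $r(g)<1$, there is $p\ge1$ with $\|g^p\|\le\frac12$. Let
$$
K=\max\Big\{\|f^p\|+\|f\|,\ \frac{2}{1-\theta}\sum_{k=0}^{p-1}\mu^k\|f^{p-k}\|\Big\}.
$$
We have $x_0\le x_1$, and hence $x_j\le x_{j+1}$ by induction. The second inequality of (i) is immediate from \eqref{chain-eq}. Assertion (ii) follows by induction from $\|x_0\|\le\|f^p\|$ and $\|x_{j+1}\|\le\|f^p\|+\|f\|\,\|x_j\|$.

To prove (iii), define
$$
u_0=\frac1{1-\theta}\sum_{k=0}^{p-1}\mu^kf^{p-k}(v),\qquad u_{j+1}=u_0+g^p(u_j).
$$
The sequence $(u_j)$ lies in $C$ and is increasing. Since $\|u_{j+1}\|\le\|u_0\|+\frac12\|u_j\|$, we have $\|u_j\|\le2\|u_0\|\le K$. Moreover, $u_j\ge u_0\ge(1-\theta)^{-1}\mu^kf^{p-k}(v)$ for $0\le k\le p-1$. Applying $g^k$ gives
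\begin{equation}
\label{source-eq}
\frac{x_0}{1-\theta}\le g^k(u_j)\quad\text{for}\quad 0\le k\le p-1,\ j\ge0.
\end{equation}

We claim that
\begin{equation}
\label{trap-eq}
x_j\le g^k(u_j)\quad\text{for}\quad 0\le k\le p-1,\ j\ge0.
\end{equation}
For $j=0$, this follows from \eqref{source-eq}. Suppose that it holds for some $j$. Applying $g$, we get $g(x_j)\le g^k(u_j)$ for $1\le k\le p$. Now $g^k(u_j)\le g^k(u_{j+1})$ for $1\le k\le p-1$, while $g^p(u_j)\le u_{j+1}$. Therefore
$$
g(x_j)\le g^k(u_{j+1})\quad\text{for}\quad 0\le k\le p-1.
$$
Together with \eqref{source-eq}, this yields
$$
x_{j+1}=(1-\theta)\frac{x_0}{1-\theta}+\theta g(x_j)\le g^k(u_{j+1})\quad\text{for}\quad 0\le k\le p-1.
$$
This proves \eqref{trap-eq}, and the case $k=0$ gives (iii).
\end{proof}

We now apply high iterates of $f$ to these sequences and rescale at a point where a weighted norm is maximal. This is a two-parameter form of the choice of record times used by Karlsson \cite{Ka}.

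\begin{proof}[Proof of Proposition \ref{backward-prop}]
Let $p$ and $K$ be as in Lemma \ref{chain-lm}.

\smallskip
\emph{Step 1. Choice of the rescaling.} Let $G_n=\max_{0\le m\le n}\|f^m\|\ge1$. Since $r(f)=1$, we have $\ln G_n=o(n)$. Define $\e_n>0$ and $J_n$ by
$$
\e_n^4n=1+\ln G_n,\qquad J_n=\lceil\e_n^2n\rceil.
$$
Then $\e_n\to0$ and $\e_n^3n\ge1/\e_n\to\infty$. In particular, $\e_nn\to\infty$ and $J_n\to\infty$.

By \eqref{fekete-eq}, there is $v_n\in V$ with $\|f^{n+p}(v_n)\|\ge\frac12$. Let $x^n_j$ and $u^n_j$ be given by Lemma \ref{chain-lm} with $v=v_n$. Choose integers $(j_n,m_n)$ which maximize
$$
e^{\e_n(m-j)}\|f^m(x^n_j)\|\quad\text{over}\quad 0\le j\le J_n,\ 0\le m\le n,
$$
and put $N_n=\|f^{m_n}(x^n_{j_n})\|$. Comparison with $(j,m)=(0,n)$ shows that
\begin{equation}
\label{lower-eq}
N_n\ge\tfrac12e^{\e_n(n-m_n+j_n)}.
\end{equation}
For $i\ge0$ and $0\le k\le m_n$, set
$$
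y^n_{i,k}=N_n^{-1}f^{m_n-k}(x^n_{j_n+i}).
$$
Then $\|y^n_{0,0}\|=1$ and $f(y^n_{i,k+1})=y^n_{i,k}$ for $k<m_n$. By maximality,
\begin{equation}
\label{window-eq}
\|y^n_{i,k}\|\le e^{\e_n(i+k)}\quad\text{for}\quad 0\le i\le J_n-j_n,\ 0\le k\le m_n.
\end{equation}
By Lemma \ref{chain-lm}(i) and Proposition \ref{part-prop}(1),
\begin{equation}
\label{order-eq}
M(y^n_{i,k}/y^n_{i+1,k})\le1,\qquad M(f(y^n_{i,k})/y^n_{i+1,k})\le\lambda.
\end{equation}

\smallskip
\emph{Step 2. We show that $m_n\to\infty$.} By Lemma \ref{chain-lm}(ii), $N_n\le G_nK^{J_n+1}$. Combining this with \eqref{lower-eq}, we obtain
$$
1-\frac{m_n}{n}\le\frac{\ln(2G_n)+(J_n+1)\ln K}{\e_nn}
\le\e_n^3+\Big(\e_n+\frac{2}{\e_nn}\Big)\ln K\to0.
$$
So $m_n\to\infty$. By \eqref{window-eq} with $i=0$ and Lemma \ref{compact-lm}, we may pass to a subsequence along which
$$
y^n_{0,0}\to a\in\A,\qquad\|a\|=1.
$$

\smallskip
\emph{Step 3. We show that $J_n-j_n\to\infty$ along this subsequence.} It suffices to exclude that $j_n\ge J_n/2$ for infinitely many $n$. By Lemma \ref{chain-lm}(iii),
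$$
y^n_{0,0}\le N_n^{-1}f^{m_n}(u^n_{j_n}).
$$
If $j_n\ge J_n/2$, then by \eqref{lower-eq} the norm of the right hand side is at most
$$
\frac{KG_n}{N_n}\le2K\exp\big(\e_n^4n-\tfrac12\e_n^3n\big),
$$
which tends to $0$. If this happened for infinitely many $n$, we would get $a\le0$ and hence $a=0$. This contradicts $\|a\|=1$.

\smallskip
\emph{Step 4. Passage to the limit.} By Steps 2 and 3, the estimate \eqref{window-eq} applies to any fixed $(i,k)$ when $n$ is large. Lemma \ref{compact-lm} and a diagonal argument give a further subsequence along which $y^n_{i,k}\to y_{i,k}$ for all $i,k\ge0$. For each $i$, the sequence $(y_{i,k})_k$ is a backward orbit in $V$, and so $y_{i,k}\in\A$. Also $y_{0,0}=a$. By \eqref{order-eq} and Proposition \ref{part-prop}(2),
$$
y_{i,k}\le y_{i+1,k},\qquad y_{i,k}=f(y_{i,k+1})\le\lambda y_{i+1,k+1}.
$$
Since $\A$ is compact, Lemma \ref{monotone-lm} shows that $z_k=\lim_{i\to\infty}y_{i,k}$ exists for every $k$, and that $a\le z_0$. By continuity, $(z_k)$ is a backward orbit in $V$. Letting $i\to\infty$ in the last inequality gives $z_k\le\lambda z_{k+1}$.
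\end{proof}

\section{Convergence of Normalized Orbits and Proof of Theorem \ref{main-thm2}}

We use the familiar fact that a monotone quantity is constant on limit sets (compare \cite{Nu88} and \cite[Proposition 3.2]{LLS}). Since $D$ need not be normal, the boundedness of orbits has to be checked first.

\begin{proof}[Proof of Theorem \ref{main-thm2}]
We may assume that $r=1$. Applying (H4) to $0\le z$ gives $z\in\Int D$. Let $x\in C\setminus\{0\}$. By Proposition \ref{part-prop}, the numbers $c_n=M(f^n(x)/z)$ are finite and decrease to a limit $c$. By (H4), $f^{n_0}(x)\in\Int D$ for some $n_0$. So there is $\e>0$ with $\e z\le f^n(x)\le c_nz$ for $n\ge n_0$, and hence $c\ge\e>0$.

Suppose that the orbit of $x$ is unbounded. Then there are $m_n\to\infty$ with
$$
N_n:=\|f^{m_n}(x)\|=\max_{0\le m\le m_n}\|f^m(x)\|\to\infty.
$$
By Lemma \ref{compact-lm}, applied to $y^n_k=N_n^{-1}f^{m_n-k}(x)$, a subsequence of $(y^n_0)$ converges to some $a\in C$ with $\|a\|=1$. But $y^n_0\le c_0N_n^{-1}z$, so that $a\le0$, which is impossible. Thus $R=\sup_n\|f^n(x)\|<\infty$. The same lemma, applied to $R^{-1}f^{m_n-k}(x)$ for arbitrary $m_n\to\infty$, shows that the orbit is relatively compact.

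Let $y=\lim_nf^{m_n}(x)$, where $m_n\to\infty$. By Proposition \ref{part-prop}(3), $M(f^k(y)/z)=\lim_nc_{m_n+k}=c$ for all $k\ge0$. In particular, $y\le cz$. If $y\ne cz$, then (H4) gives $cz-f^k(y)\in\Int D$ for some $k$, and so $M(f^k(y)/z)<c$, a contradiction. Therefore $f^n(x)\to cz$.

Finally, if $f(x)=\lambda x$ with $x\in C\setminus\{0\}$, then $\lambda^nx\to cz\ne0$. This forces $\lambda=1$ and $x=cz$.
\end{proof}

\section{Orbits in the Lorentz Cone and Proof of Theorem \ref{main-thm3}}

We realize the three dimensional Lorentz cone as the cone $C$ of real polynomials $q(\tau)$ of degree at most two which are nonnegative on $\RR$. The order is the pointwise order, and we use the norm $\|q\|=\sup_\tau|q(\tau)|/(1+\tau^2)$. The interior of $C$ consists of the positive polynomials of degree exactly two. Each of them is uniquely of the form $e^sP_w$, where
$$
P_w(\tau)=\frac{|\tau-w|^2}{y},\qquad s\in\RR,\quad w=b+iy\in\HH=\{y>0\}.
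$$
Let $d$ be the hyperbolic distance on $\HH$, with length element $|dw|/y$. We first recall how it determines the one-sided part metric.

\begin{lemma}
\label{lorentz-lm}
$\ln M(e^sP_w/e^{s'}P_{w'})=s-s'+d(w,w')$.
\end{lemma}

\begin{proof}
The ratio $P_w(\tau)/P_{w'}(\tau)$ is unchanged when the same M\"obius automorphism of $\HH$ is applied to $w$, $w'$ and $\tau$. So we may assume that $w'=i$ and $w=iy$ with $y\ge1$. The ratio is then $(\tau^2+y^2)/(y(\tau^2+1))$, and its supremum is $y=e^{d(w,w')}$.
\end{proof}

The map below moves $w$ to infinity with a slowly oscillating slope. This is modelled on the known examples of holomorphic semigroups whose trajectories have no limiting slope \cite{Be,CDG}. The additional point is to choose the scalar factor so that the order is preserved.

\begin{proof}[Proof of Theorem \ref{main-thm3}]
For $y>0$, let $L=\ln(e+y)$ and $\beta(y)=L^{1/8}\sin(L^{1/8})$. Then
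\begin{equation}
\label{beta-eq}
|\beta'(y)|\le\frac{1}{4(e+y)L^{3/4}},\qquad\text{and hence}\qquad\int_0^\infty y\beta'(y)^2dy<\infty.
\end{equation}
Put
$$
\gamma(y)=\frac12\int_y^\infty\beta'(t)^2dt,\qquad\psi(y)=\ln\frac{y}{y+1}+\gamma(y).
$$
By \eqref{beta-eq}, $\psi'(y)=\frac{1}{y(y+1)}-\frac12\beta'(y)^2\ge0$. For $w=b+iy$, define
$$
T(w)=b+\beta(y)+i(y+1),\qquad f(e^sP_w)=e^{s+\psi(y)}P_{T(w)}.
$$
The map $f:\Int C\to\Int C$ is continuous and homogeneous. It has no fixed point, because $T$ has none.

We check that $f$ is order-preserving. Let $\xi^2+\eta^2=1$. Using $\sqrt{1+t}\le1+t/2$, then Young's inequality, and finally $\xi^2/2\le1-|\eta|$ and $\eta^2\le|\eta|$, we get
\begin{align*}
\sqrt{(\xi+\beta'\eta)^2+\eta^2}&\le1+\beta'\xi\eta+\tfrac12\beta'^2\eta^2
\le1+\frac{\xi^2}{2y}+\frac{y+1}{2}\beta'^2\eta^2\\
&\le1+\frac{1-|\eta|}{y}+\frac{y+1}{2}\beta'^2|\eta|
=(y+1)\Big(\frac1y-\psi'|\eta|\Big).
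\end{align*}
In other words, $|\psi'(y)\eta|+|DT(w)(\xi,\eta)|/(y+1)\le1/y$. Integration along the geodesic from $w=b+iy$ to $w'=b'+iy'$ gives
$$
|\psi(y)-\psi(y')|+d(T(w),T(w'))\le d(w,w').
$$
By Lemma \ref{lorentz-lm}, $M(f(q)/f(q'))\le M(q/q')$ for all $q,q'\in\Int C$. In particular, $q\le q'$ implies $f(q)\le f(q')$.

Now let $x=P_i=1+\tau^2$ and $q_n=f^{n-1}(x)$. By induction,
\begin{equation}
\label{orbit-eq}
q_n(\tau)=S_n\Big(1+\frac{(\tau-b_n)^2}{n^2}\Big),\qquad
b_n=\sum_{k=1}^{n-1}\beta(k),\qquad S_n=\exp\sum_{k=1}^{n-1}\gamma(k).
\end{equation}
Since $\gamma$ is nonnegative and nonincreasing, $\sum_{k\ge1}\gamma(k)\le\frac12\int_0^\infty y\beta'(y)^2dy$. So $S_n$ increases to a finite limit $S\ge1$. Summation by parts gives
$$
b_n=(n-1)\beta(n)-\sum_{k=1}^{n-1}k\big(\beta(k+1)-\beta(k)\big).
$$
The terms of the last sum tend to $0$ by \eqref{beta-eq}, and $\beta(n)/n\to0$. Hence $b_n/n-\beta(n)\to0$. The sequence $(\beta(n))$ is unbounded above and below, and its increments tend to $0$. Therefore every $c\in\RR$ is a subsequential limit of $b_n/n$. By \eqref{orbit-eq}, every constant polynomial $S(1+c^2)$ is an accumulation point of $(q_n)$. These constants form a half-line in $\partial C$.

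It remains to compute $r(f)$. Every $q\in V\cap\Int C$ satisfies $q\le x$, and the norm is monotone on $C$. So $\|f^{n-1}\|=\|q_n\|$. By \eqref{orbit-eq}, $1\le\|q_n\|\le S(3+2b_n^2/n^2)=O((\ln n)^{1/4})$. Thus $r(f)=1$.
\end{proof}

\section{Remarks}

We close with some comments on the compactness assumption in Theorem \ref{main-thm1} and two consequences of that theorem.

First, \eqref{little-o-eq} is strictly weaker than $r_{\rm e}(f)<r(f)$. Let $X=\RR\times c_0$ with the maximum norm, let $D$ be its usual positive cone, and let
$$
C=\{(t,x)\,|\,0\le x_i\le t\ \text{for all}\ i\},\qquad
f(t,x)=\Big(t,\Big(\frac{tx_i}{t+x_i}\Big)_i\Big),\quad f(0,0)=(0,0).
$$
Then (H1) and (H2) hold, $r(f)=1$, and $f^n(t,x)=(t,(tx_i/(t+nx_i))_i)$. The set $f^n(V)$ lies within distance $1/n$ of $[0,1]\times\{0\}$ and contains the points $(1,e_i/(n+1))$, where $e_i$ are the unit vectors of $c_0$. So $\frac1{n+1}\le\alpha(f^n(V))\le\frac2n$. Thus \eqref{little-o-eq} holds, although $r_{\rm e}(f)=1$.

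Next, \eqref{little-o-eq} cannot be replaced by $\alpha(f^n(V))=O(r^n)$, or by $\alpha(f^n(V))=o(\|f^n\|)$. Let $C=D$ be the positive cone of $L^2(0,1)$ and $f=I+W$, where $(Wx)(t)=\int_0^tx(s)ds$. The operator $W$ is positive, compact, quasinilpotent and injective. Hence $r(f)=1$, $\alpha(f^n(V))\le2$ and $\|f^n\|\to\infty$, but $f$ has no nonzero fixed point.

The proof of Theorem \ref{main-thm1}(1) uses only that $\alpha$ is monotone and homogeneous, is unchanged when finitely many points are added, and vanishes only on totally bounded sets. So the theorem holds for any measure of noncompactness with these properties, whether or not it is equivalent to $\alpha$.

Because (H3) passes from an iterate to the map itself, Theorem \ref{main-thm1} extends to continuous time. This covers semiflows which become compact only after a delay.

\begin{proposition}
Assume (H1). Let $(\Phi_t)_{t\ge0}$ be a semigroup of maps satisfying (H2), such that $t\mapsto\Phi_t(x)$ is continuous for each $x\in C$. If $\Phi_1$ satisfies (H3), then there is $z\in C\setminus\{0\}$ with $\Phi_t(z)=r(\Phi_1)^tz$ for all $t\ge0$.
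\end{proposition}

\begin{proof}
Replacing $\Phi_t$ by $r(\Phi_1)^{-t}\Phi_t$, we may assume that $r(\Phi_1)=1$. Let $f_l=\Phi_{1/l!}$. Then $r(f_l)=1$, and the set $B_{l!n}$ for $f_l$ is contained in the set $B_n$ for $\Phi_1$. So $f_l$ satisfies (H3) and has a fixed point $z_l$ with $\|z_l\|=1$. Each $z_l$ is fixed by $\Phi_1$, and thus lies in the compact set $\A$ associated with $\Phi_1$. A subsequential limit $z$ has norm one and is fixed by $\Phi_t$ for all rational $t>0$. By continuity in $t$, it is fixed for all $t\ge0$.
\end{proof}

Finally, $r(f)$ separates vanishing from persistence for maps of KPP type whose first order approximation at $0$ is $f$. Thresholds of this kind appear in \cite{JT} and in \cite[Proposition 3.2]{LLS}. The argument is the usual one, with Theorem \ref{main-thm1} supplying the subsolution.

\begin{proposition}
Assume (H1)--(H3). Let $F:C\to C$ be continuous and order-preserving, with relatively compact orbits. Suppose that, for every $x\in C$, $F(x)\le f(x)$ and $\limsup_{\e\to0^+}M(f(\e x)/F(\e x))\le1$.
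\begin{itemize}
\item[(1)] If $r(f)<1$, then $F^n(x)\to0$ for all $x\in C$.
\item[(2)] If $r(f)>1$, then $F$ has a nonzero fixed point.
\end{itemize}
\end{proposition}

\begin{proof}
(1) We have $F^n(x)\le f^n(x)\to0$. So $0$ is the only subsequential limit of the relatively compact sequence $(F^n(x))$.

(2) Let $r$ and $z$ be as in Theorem \ref{main-thm1}. For small $\e>0$, we have $r\e z=f(\e z)\le rF(\e z)$. So the sequence $(F^n(\e z))$ is increasing. By Lemma \ref{monotone-lm} and the continuity of $F$, it converges to a fixed point $x^*\ge\e z$.
\end{proof}

\end{document}
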